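# How much advice does it take to beat randomization?

Claude

*Autonomous unpublished manuscript*

## Abstract

Mikkelsen proved that for compact and $\Sigma$-repeatable online problems, $o(n)$ bits of advice on $n$ requests are no more useful than randomization. We replace $o(n)$ by explicit linear bounds and determine what happens beyond them for metrical task systems. Suppose that an algorithm reads $\beta$ bits per request.

- On every task system with $N$ states and aspect ratio $\Phi$, its competitive ratio is at least $1-3(\beta N\Phi)^{1/3}$ times the best randomized ratio. The threshold $1/(N\Phi)$ is optimal.
- For the $k$-server problem, the same holds with the factor $1-6(\beta k^4\Phi^2)^{1/3}$, regardless of the number of points.
- On a worst-case metrical task system, the best ratio is $\Theta\big(1+\log N\cdot\log(1+\min\{N,1/\beta\})\big)$ for all $N$ and $\beta$.

We also remove the compactness hypothesis and the loss of $\varepsilon$ from Mikkelsen's conversion of advice into randomization.

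## 1 Introduction

An online algorithm can protect itself against an unknown future by tossing coins. In the advice model, it may also read bits written by an oracle that has seen the whole input. We ask how many such bits it takes to do better than coins alone.

Mikkelsen [14, Theorem 2] gave a qualitative answer. Consider a problem that is compact, is $\Sigma$-repeatable, and has at most $2^{n^{O(1)}}$ inputs of length $n$. For such a problem, randomized algorithms and deterministic algorithms with $o(n)$ bits of advice reach the same competitive ratios, up to an arbitrary $\varepsilon>0$. This covers task systems with finitely many states and tasks, and hence paging, list update, binary search trees and the $k$-server problem on finite spaces.

That theorem does not say at which linear rate advice begins to help. Its proof for task systems passes through inputs whose length is exponential in the number $N$ of states, so the rate one can extract from it is exponentially small in $N$. At the other end, Emek, Fraigniaud, Korman and Rosén [11] showed that the ratio for metrical task systems (MTS) with $1\le\beta\le\log N$ bits per request is $\Theta((\log N)/\beta)$. This paper treats the range in between.

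### 1.1 Overview of results and techniques

We consider minimization problems. An algorithm has *rate* $\beta$ if it reads at most $\beta n+o(n)$ bits. Let $c_\beta(P)$ be the best competitive ratio for a problem $P$ among randomized algorithms of rate $\beta$. Let $c_{\rm rand}(P)$ be the best ratio among randomized algorithms without advice. Section 2 has the formal definitions.

**Sublinear advice.** We first put the equivalence into an exact form.

**Theorem 1.** *Let $P$ be $\Sigma$-repeatable with parameters $(k_1,k_2,k_3)$.*

*(a) We have $c_0(P)=c_{\rm rand}(P)$. If this value $c$ is finite, some randomized algorithm without advice has expected cost at most $c\cdot\mathrm{OPT}+k_2+ck_3$ on every input.*

*(b) Suppose further that $P$ is a task system with any set of tasks, or the $k$-server problem on any bounded metric space. Then the ratio $c$ is also attained by a deterministic algorithm with $O(\log n)$ bits of advice.*

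Part (a) needs no compactness, and part (b) allows infinitely many inputs of each length. Our lower bounds hold even when only the *expected* number of advice bits is bounded, a variant left open in [14].

**The threshold.** The main result replaces $o(n)$ by a linear bound of optimal order.

**Theorem 2.** *(a) For every task system $P$ with $N$ states and aspect ratio $\Phi<\infty$, and every $\beta\ge0$,*
$$c_\beta(P)\ \ge\ \big(1-3(\beta N\Phi)^{1/3}\big)\,c_{\rm rand}(P).$$

*(b) For all integers $N\ge2$ and $\Phi\ge1$ there is such a system with $c_{\rm rand}(P)\ge\ln N$ and, for all $\beta>0$,*
$$c_\beta(P)\le\max\Big\{2,\ \frac{\lceil\log N\rceil}{\beta N\Phi}\Big\}.$$

Thus advice gains only a factor $1+o(1)$ when $\beta N\Phi\to0$. It can gain an unbounded factor when $\beta N\Phi$ and $N$ tend to infinity.

As a task system, the $k$-server problem can have exponentially many states. A separate argument avoids this dependence.

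**Theorem 3.** *Let $P$ be the $k$-server problem on a finite or infinite metric space of aspect ratio $\Phi<\infty$. For every $\beta\ge0$,*
$$c_\beta(P)\ \ge\ \big(1-6(\beta k^4\Phi^2)^{1/3}\big)\,c_{\rm rand}(P).$$

Both proofs first trade the advice for an additive cost per request. They then show that an adversary needs only a few requests per unit of cost.

**The whole trade-off.** For MTS we determine the worst-case ratio at every rate.

**Theorem 4.** *For all $N\ge2$ and $\beta\ge0$, the supremum of $c_\beta$ over metrical task systems on $N$ points is*
$$\Theta\Big(1+\log N\cdot\log\big(1+\min\{N,1/\beta\}\big)\Big),$$
*with absolute implied constants. The upper bound is achieved by deterministic algorithms.*

The formula joins the bound of [11] for $\beta\ge1$ to the randomized ratio $\Theta(\log^2N)$ of [6, 7]. One might expect the same formula for the $k$-server problem, with $k$ in place of $N$. Indeed, the best upper bound known to us for $3\le\beta\le\log k$ is $O((\log k)/\beta)$ [4, 17]. Part (b) below shows that this expectation is false.

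**Theorem 5.** *(a) For all $k$ and $0\le\beta\le1$, there is a space of $k+1$ points on which the $k$-server problem has $c_\beta=\Omega(\log^2\min\{k,1/\beta\})$.*

*(b) On every metric space, there is a deterministic $3$-competitive $k$-server algorithm of rate $O(\log\log(4k))$.*

Part (a) matches the $O(\log^2k)$ randomized upper bound of the recent preprint [16] whenever $\beta\le k^{-\Omega(1)}$.

| Question | This paper | Previously |
|---|---|---|
| Advice that cannot save more than an $\varepsilon$ fraction, task systems | $\varepsilon^3n/(27N\Phi)$ bits | $o(n)$ bits [14] |
| The same for $k$-server | $\varepsilon^3n/(216k^4\Phi^2)$ bits | $o(n)$ bits, finite spaces [14] |
| MTS ratio for $1/N\le\beta\le1/2$ | $\Theta(\log N\log(1/\beta))$ | $\Omega(\log N)$ [11], $O(\log^2N)$ [7] |
| Rate sufficient for a constant $k$-server ratio | $O(\log\log k)$ | $O(\log k)$ [4, 17] |

*Table 1: New and earlier bounds.*

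### 1.2 Other related work

**Removing advice.** Lemma 1 is a standard compactness argument, and related minimax statements appear in [6, 12]. Lemma 2 is Mikkelsen's direct product argument, which builds on [11], with the additive terms tracked. Lemma 4 is the experts method of Blum and Burch [3], with a prior over advice strings.

The idea of discarding requests appears in the compactness proofs of Ambühl [1], Mömke [15] and Mikkelsen [14]. Coester and Cosson [8] use it to remove an additive cost per request from a discretized fractional $k$-server algorithm. We use a different criterion, based on value functions.

**Removing randomness.** Böckenhauer et al. [4] derandomize with advice by a union bound over inputs. A number of bits independent of $n$ suffices for MTS at the loss of a factor $1+\varepsilon$ [9], and for $k$-server on hierarchically separated trees at the loss of a constant factor [8]. Lemma 3 uses $O(\log n)$ bits and loses no factor.

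**Metrical task systems.** Our lower bound takes its recursive graph and its use of binomial fluctuations from Bubeck, Coester and Rabani [6]. We use many branches in parallel, which keeps the input short, and we analyze all levels at once. Our upper bound is a multi-embedding in the sense of Bartal and Mendel [2]. Its nets and the counting of chains follow Ebrahimnejad and Lee [10].

### 1.3 Further work

We do not know whether the exponent $1/3$ in Theorem 2 is optimal, nor the best powers of $k$ and $\Phi$ in Theorem 3. Theorem 5 does not determine the whole $k$-server trade-off. In particular, a constant ratio at a constant rate remains possible. Theorem 1(b) does not cover unbounded metric spaces.

## 2 Preliminaries

The number of requests is $n=|\sigma|$, and $\log$ has base 2. Additive constants, and terms written $o(n)$ or $O(\log n)$, may depend on the problem and on fixed parameters such as $\beta$, but not on the input.

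### 2.1 The advice complexity model

We use the tape model, as in [14]. An input consists of an initial state and a sequence of requests. A deterministic algorithm with advice may read a prefix of an infinite tape, written by an oracle that knows the input. Its answers must be valid for every tape. When describing algorithms, we leave their behavior on inconsistent advice unspecified.

A randomized algorithm is a distribution over deterministic ones. It has rate $\beta$ if it reads at most $\beta n+o(n)$ bits in expectation on every input of length at most $n$. It is $c$-competitive if its expected cost is at most $c\cdot\mathrm{OPT}(\sigma)+O(1)$. The numbers $c_\beta$ and $c_{\rm rand}$ are infima over such $c\ge1$.

An *input distribution* $p$ always has finite support and a single initial state. Its value $\operatorname{val}(p)$ is the least expected cost under $p$ of a deterministic algorithm without advice.

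### 2.2 The problems

**Definition 1** ([14]). A problem is *$\Sigma$-repeatable with parameters $(k_1,k_2,k_3)$* if each input has finitely many valid outputs and the following holds. There is a map $g$ that sends each tuple $\sigma^*=(\sigma_1,\dots,\sigma_r)$ of inputs with a common initial state to one input, such that:

1. $|g(\sigma^*)|\le\sum_i|\sigma_i|+k_1r$.
2. For every deterministic algorithm $\mathrm D$, some deterministic online algorithm $\mathrm D^*$ serves $\sigma_1,\dots,\sigma_r$ in turn at total cost at most $\mathrm D(g(\sigma^*))+k_2r$. It starts each $\sigma_i$ in the initial state but remembers the past.
3. $\mathrm{OPT}(g(\sigma^*))\le\sum_i\mathrm{OPT}(\sigma_i)+k_3r$.

**Definition 2.** A *task system* has $N\ge2$ states and a finite distance $d\ge0$ that obeys the triangle inequality and is positive between distinct states. It has a set of tasks, each a function $t$ from states to $[0,\infty]$ that is finite somewhere. An algorithm in state $s$ serves $t$ by choosing $s'$ with $t(s')<\infty$ and paying $d(s,s')+t(s')$.

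Let $\Delta=\max d$. Let $\delta$ be the infimum of the distances between distinct states and of the nonzero values $d(s,s)+t(s)$. The *aspect ratio* is $\Phi=\Delta/\delta$.

These are the lazy task systems of [14]. In an MTS, $d$ is a metric and all tasks are allowed. A *set request* is a task that is $0$ on a nonempty set of states and $\infty$ elsewhere.

In the $k$-server problem, an answer names the server sent to the requested point. Other moves can be postponed at no cost, so we allow them when describing algorithms. Here $\Delta$ is the diameter, $\delta$ is the infimum of the nonzero distances, and again $\Phi=\Delta/\delta$.

Put $\Gamma=\Delta$ for a task system and $\Gamma=k\Delta$ for the $k$-server problem on a bounded space. Any change of state costs at most $\Gamma$. Concatenating inputs therefore shows that both problems are $\Sigma$-repeatable with parameters $(0,\Gamma,\Gamma)$.

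### 2.3 Results used

**Fact A** ([7]). MTS has a randomized $O(\log N)$-competitive algorithm on every $N$-point ultrametric, and an $O(\log^2N)$-competitive one on every $N$-point metric.

For the $k$-server problem, the *work function* $w_\sigma(X)$ is the least cost of serving $\sigma$ and ending in configuration $X$. It satisfies $w_{\sigma r}=T_rw_\sigma$, where
$$(T_rw)(X)=\min_{x\in X}\{d(r,x)+w(X-x+r)\}.$$

**Fact B** (the extended cost bound of [13]). If $w_0,\dots,w_n$ are the work functions of the prefixes of $\sigma$, then
$$\sum_{i=1}^n\max_X\big(w_i(X)-w_{i-1}(X)\big)\le2k\cdot\mathrm{OPT}(\sigma)+O(1).$$
The additive term is bounded in terms of $k$ and $\Delta$.

## 3 Sublinear advice without compactness

### 3.1 From advice to randomization

The first lemma implies that every $\Sigma$-repeatable problem is compact in the sense of [14].

**Lemma 1.** *Suppose that every input has finitely many valid outputs, and let $f$ be a real function on inputs. If $\operatorname{val}(p)\le\mathbb E_p[f]$ for every input distribution $p$, then some randomized algorithm $\mathrm R$ without advice has $\mathbb E[\mathrm R(\sigma)]\le f(\sigma)$ for all $\sigma$.*

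*Proof.* A deterministic algorithm picks a valid output for each input, consistently on common prefixes. These algorithms form a closed subset of a product of finite sets, and hence a compact space. The cost on a fixed input is continuous on this space. The Radon probability measures on it are weak-$*$ compact, and each condition $\mathbb E[\mathrm R(\sigma)]\le f(\sigma)$ is closed.

It therefore suffices to satisfy the conditions for a finite set of inputs. We may assume that they share their initial state, since the algorithm sees that state. Algorithms have finitely many behaviors on this set, so von Neumann's minimax theorem gives the claim. ∎

**Lemma 2.** *Let $P$ be $\Sigma$-repeatable and let $c,\tau\ge0$. Suppose that an algorithm $\mathrm{ALG}$ of rate $0$ has expected cost at most $c\cdot\mathrm{OPT}+\tau n+o(n)$. Then every input distribution $p$ satisfies*
$$\operatorname{val}(p)\le\mathbb E_p\big[c\cdot\mathrm{OPT}(\sigma)+\tau|\sigma|\big]+\tau k_1+k_2+ck_3.$$

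*Proof.* Draw $X=(X_1,\dots,X_r)$ independently from $p$. Fix the random choices of $\mathrm{ALG}$, and let $\varphi$ be the string it reads on $g(X)$. For a finite string $u$, let $\mathrm D_u$ be $\mathrm{ALG}$ run with the tape $u00\cdots$. Put $W_i=(\varphi,X_1,\dots,X_{i-1})$. Independence and the chain rule give
$$\sum_iI(X_i;W_i)=I(X;\varphi)\le H(\varphi)\le2\,\mathbb E|\varphi|+1,$$
where the last step uses a prefix-free encoding of $\varphi$.

Let $M$ bound the cost of all valid outputs on the support of $p$. Given $W_i$, the algorithm $\mathrm D_\varphi^*$ acts on $X_i$ as a fixed algorithm without advice. By Pinsker's and Jensen's inequalities, its expected cost on $X_i$ is at least $\operatorname{val}(p)-M\sqrt{I(X_i;W_i)}$. Summing over $i$ and averaging over the random choices, concavity gives
$$\mathbb E[\mathrm{ALG}(g(X))]+k_2r\ \ge\ r\operatorname{val}(p)-M\sqrt{r(2\,\mathbb E|\varphi|+1)}.$$
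The last term is $o(r)$, because $|g(X)|=O(r)$. On the other hand,
$$\mathbb E[\mathrm{ALG}(g(X))]\le cr\big(\mathbb E_p[\mathrm{OPT}]+k_3\big)+\tau r\big(\mathbb E_p|\sigma|+k_1\big)+o(r).$$
Divide by $r$ and let $r\to\infty$. ∎

### 3.2 From randomization to advice

**Lemma 3.** *Let $\mathrm R$ be a randomized algorithm without advice for a task system, or for the $k$-server problem on a bounded space. Some deterministic algorithm with $O(\log n)$ bits of advice has cost at most $\mathbb E[\mathrm R(\sigma)]+\Delta$ on every $\sigma$. The bound on the advice does not depend on $\mathrm R$.*

*Proof.* For a task system, we count costs after subtracting from each task its minimum. This lowers the cost of every solution by the same amount. For $k$-server, take as the state the list recording the last request, if any, that each server served. In either case there are at most $W$ states, where $W=N$ or $W=(n+1)^k$.

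The advice gives $n$. Let $s_t$ be the state of $\mathrm R$ at time $t$. The joint law of $(s_{t-1},s_t)$ is known once request $t$ arrives. Start $m=n(n+1)W^2$ copies in the initial state. If $y$ copies are in state $s$ at time $t-1$, send $\lfloor y\Pr[s_t=s'\mid s_{t-1}=s]\rfloor$ of them to each $s'$ and discard the rest.

By induction, at most $m\Pr[s_{t-1}=s,\ s_t=s']$ copies make this transition. The copies that survive to the end therefore pay at most $m\,\mathbb E[\mathrm R(\sigma)]$ in total. At most $W^2$ copies are discarded per request, so at least $n^2W^2$ survive. One of them pays at most $(1+1/n)\mathbb E[\mathrm R(\sigma)]$.

Add one more copy that always moves to a state minimizing the task, or always uses the first server. It pays at most $n\Delta$. The advice names the best copy, and $\min\{(1+1/n)x,\,n\Delta\}\le x+\Delta$ for all $x\ge0$. ∎

### 3.3 Proof of Theorem 1

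Clearly $c_0\le c_{\rm rand}$. If $c_0$ is finite, apply Lemma 2 with $\tau=0$ to each $c>c_0$ and let $c\downarrow c_0$. This gives $\operatorname{val}(p)\le c_0\mathbb E_p[\mathrm{OPT}]+k_2+c_0k_3$ for all $p$. Lemma 1 now proves (a), and Lemma 3 proves (b). ∎

## 4 Lower bounds for linear advice

### 4.1 Trading advice for a cost per request

**Lemma 4.** *Consider a task system, or the $k$-server problem on a bounded space. Suppose that some algorithm of rate $\beta$ is $c$-competitive. For every $\varepsilon>0$ there is a randomized algorithm $\mathrm R$ without advice such that*
$$\mathbb E[\mathrm R(\sigma)]\le(1+\varepsilon)c\cdot\mathrm{OPT}(\sigma)+(1+1/\varepsilon)\Gamma\beta n+\big(1+(1+\varepsilon)c\big)\Gamma.$$

*Proof.* Fix the random choices of the given algorithm and define $\mathrm D_u$ as in Lemma 2. Let $\ell_t(u)$ be its cost on request $t$, and put $\lambda=\varepsilon/\Gamma$. Define distributions on finite strings by
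$$\pi_0(u)=\frac{2^{-|u|}}{(|u|+1)(|u|+2)},\qquad\pi_t(u)=\pi_{t-1}(u)\,e^{m_t-\lambda\ell_t(u)},$$
where $m_t\ge0$ is the normalizing constant. At time $t$, follow $\mathrm D_u$ with $u\sim\pi_t$, using a maximal coupling between consecutive times.

Since $\pi_t\le e^{m_t}\pi_{t-1}$, we switch strings with probability at most $1-e^{-m_t}\le m_t$. A switch adds at most $\Gamma$ to the cost. The Kullback–Leibler divergence of $\pi_t$ from $\pi_{t-1}$ is nonnegative, so $\mathbb E_{\pi_t}[\ell_t]\le m_t/\lambda$. Finally, $\pi_n(u)\le1$ gives $\sum_tm_t\le\lambda\mathrm D_u(\sigma)-\ln\pi_0(u)$ for every $u$. The expected cost is therefore at most
$$(\Gamma+1/\lambda)\sum_tm_t\le(1+\varepsilon)\mathrm D_u(\sigma)+(1+1/\varepsilon)\Gamma\big(|u|+2\ln(|u|+2)\big).$$

Take $u$ to be the advice read on $\sigma$, and average over the random choices. We obtain the stated bound with $o(n)$ in place of its last term. Lemmas 2 and 1 replace $o(n)$ by that term. ∎

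### 4.2 Negligible requests

Fix $0<\varepsilon<1$. We consider operators on real functions of the form
$$(TU)(s)=\min_{(s',\ell)\in A(s)}\{\ell+U(s')\}.$$
Here $A(s)$ is a finite nonempty set of pairs, each of which either equals $(s,0)$ or has $\delta\le\ell<\infty$. The work function operators $T_r$ have this form. So does the operator of a task $t$,
$$(T_tU)(s)=\min_{s'}\{d(s,s')+t(s')+U(s')\}.$$
Call $T$, or its request, *negligible for $U$* if $(TU)(s)<U(s)+\varepsilon\delta$ for every $s$.

**Lemma 5.** *If $U\ge(1-\varepsilon)V$, then $TU\ge(1-\varepsilon)TV$. If moreover $T$ is negligible for $U$, then $U\ge(1-\varepsilon)TV$.*

*Proof.* The first claim holds because $\ell\ge0$. For the second, let $(s',\ell)$ attain $(TU)(s)$. If this pair is $(s,0)$, then $U(s)\ge(1-\varepsilon)V(s)\ge(1-\varepsilon)(TV)(s)$. Otherwise $\ell\ge\delta$, and
$$U(s)>\ell+U(s')-\varepsilon\delta\ge(1-\varepsilon)\big(\ell+V(s')\big)\ge(1-\varepsilon)(TV)(s).\qquad∎$$

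**Lemma 6.** *For every input distribution $p$ of a task system with $\delta>0$, there are an input distribution $p'$ and a number $v$ such that*
$$(1-\varepsilon)\operatorname{val}(p)\le v\le\operatorname{val}(p'),\qquad\mathbb E_{p'}[\mathrm{OPT}]\le\mathbb E_p[\mathrm{OPT}],\qquad\mathbb E_{p'}|\sigma|\le\frac{N(v+\Delta)}{\varepsilon\delta}.$$

*Proof.* Let $s_0$ be the initial state. For a prefix $\rho$ of an input in the support, let $p(t\mid\rho)$ be the probability that the next task is $t$. With the remaining probability the input ends. The optimal expected future cost, as a function of the current state, satisfies
$$V_\rho=\sum_tp(t\mid\rho)\,T_tV_{\rho t},\qquad\operatorname{val}(p)=V_\emptyset(s_0).$$

Define $U_\rho$ by the same backward recursion, with one change. If $t$ is negligible for $U_{\rho t}$, use $U_{\rho t}$ in place of $T_tU_{\rho t}$, and mark this occurrence of $t$. Let $p'$ be the law of the input with its marked tasks deleted, and let $v=U_\emptyset(s_0)$.

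Lemma 5 and induction give $U_\rho\ge(1-\varepsilon)V_\rho$. The number $v$ is the optimal cost of an algorithm that sees the marked tasks but skips them, so $v\le\operatorname{val}(p')$. By the triangle inequality, deleting tasks does not increase $\mathrm{OPT}$.

It remains to bound the length. Every $U=U_\rho$ satisfies $U(s)\le d(s,s')+U(s')$, since this holds for the zero function and is preserved by $T_t$ and by averaging. Hence $T_tU\ge U$ everywhere. An unmarked task thus raises $\sum_sU(s)$ by at least $\varepsilon\delta$. Backward induction gives
$$\varepsilon\delta\,\mathbb E_{p'}|\sigma|\le\sum_sU_\emptyset(s)\le N(v+\Delta).\qquad∎$$

### 4.3 Proof of Theorem 2

**(a)** Put $\varepsilon=(\beta N\Phi)^{1/3}$. The case $\varepsilon=0$ is Theorem 1 and the case $\varepsilon\ge1/3$ is trivial, so assume $0<\varepsilon<1/3$. Let $c>c_\beta(P)$ and let $p$ be any input distribution. Run the algorithm of Lemma 4 on the distribution $p'$ of Lemma 6. This gives
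$$v\le(1+\varepsilon)c\,\mathbb E_p[\mathrm{OPT}]+\Big(1+\frac1\varepsilon\Big)\frac{\beta N\Phi}{\varepsilon}\,v+O(1),$$
with an additive term independent of $p$. The coefficient of $v$ on the right is $\varepsilon+\varepsilon^2$. Therefore
$$(1-\varepsilon)(1-\varepsilon-\varepsilon^2)\operatorname{val}(p)\le(1+\varepsilon)c\,\mathbb E_p[\mathrm{OPT}]+O(1).$$
Since $(1-\varepsilon)(1-\varepsilon-\varepsilon^2)\ge(1+\varepsilon)(1-3\varepsilon)$, Lemma 1 yields $(1-3\varepsilon)c_{\rm rand}(P)\le c$.

**(b)** Take $N$ points at pairwise distance $\Phi$. For each point $s$, allow the task that costs $1$ at $s$ and $0$ elsewhere.

The randomized lower bound is the coupon collector argument of [5]. Issue batches of $\Phi$ equal tasks, each batch at a uniformly random point. Every online algorithm pays at least $\Phi/N$ per batch in expectation. The optimum pays at most $\Phi$ for each maximal run of batches that omits some point. These runs have mean length $N\sum_{i<N}1/i\ge N\ln N$, so $c_{\rm rand}\ge\ln N$.

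For the algorithm with advice, end a phase as soon as every point has been charged $\Phi$ times in it. If there are $m$ phases, then $\mathrm{OPT}\ge(m-1)\Phi$. One bit selects between two cases.

- If $m\lceil\log N\rceil\le\beta n$, the advice names for each phase a point charged at most $\Phi$ times in it. Staying there costs at most $2m\Phi$ in total.
- Otherwise it names the point charged least over the whole input. Staying there costs at most $\Phi+n/N\le\Phi+m\lceil\log N\rceil/(\beta N)$.

This gives the stated ratio. ∎

### 4.4 Proof of Theorem 3

We now apply Lemma 5 forward in time, to work functions. Put $\varepsilon=2(\beta k^4\Phi^2)^{1/3}$ and assume, as before, that $0<\varepsilon<1/3$. Let $c>c_\beta(P)$ and take $\mathrm R$ from Lemma 4.

For a work function $w$, let $Z(w)$ be the set of points that are negligible for $w$. Let $X$ minimize $w$. If $r\notin X$, then $(T_rw)(X)\ge w(X)+\delta$. Hence $Z(w)\subseteq X$, and $|Z(w)|\le k$. Let $F(w)$ be the request sequence consisting of $\lceil2k\Phi\rceil$ passes through $Z(w)$.

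From the input $\sigma$ we build, online, a subsequence $\kappa$ and a sequence $\sigma'$. Initially $\kappa$ is empty and $\sigma'=F(w_\kappa)$. A request in $Z(w_\kappa)$ changes neither sequence. Any other request $r$ is appended to $\kappa$. We then append $r$ and $F(w_\kappa)$ to $\sigma'$, using the updated $\kappa$.

*The optimum of $\sigma'$.* By Lemma 5, the inequality $w_\kappa\ge(1-\varepsilon)w_{\sigma'}$ is preserved each time a request is appended to $\sigma'$. Thus
$$(1-\varepsilon)\mathrm{OPT}(\sigma')\le\mathrm{OPT}(\kappa)\le\mathrm{OPT}(\sigma).$$

*The length of $\sigma'$.* Each request of $\kappa$ raises $w_\kappa$ by at least $\varepsilon\delta$ somewhere. Fact B gives $\varepsilon\delta|\kappa|\le2k\cdot\mathrm{OPT}(\sigma)+O(1)$. Since $1+k\lceil2k\Phi\rceil\le4k^2\Phi$,
$$|\sigma'|\le\frac{8k^3\Phi}{\varepsilon\delta}\,\mathrm{OPT}(\sigma)+O(1).$$

*Serving $\sigma$.* We simulate $\mathrm R$ on $\sigma'$ and follow it, treating each block $F(w)$ as follows.

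- If $\mathrm R$ covers all of $Z(w)$ at some moment of the block, we pause in that configuration until $\kappa$ next grows, and then resume.
- Otherwise $\mathrm R$ moves in every pass, so it pays at least $2k\Delta$ in the block. We go directly to a configuration covering $Z(w)$ and pause there. When $\kappa$ next grows, we go to the configuration in which $\mathrm R$ ended the block. This costs at most $2k\Delta$.

This serves $\sigma$ at cost at most $\mathrm R(\sigma')$. The sequence $\sigma'$ does not depend on the coins of $\mathrm R$, so Lemma 4 gives
$$c_{\rm rand}(P)\le\frac{1+\varepsilon}{1-\varepsilon}\,c+\frac{8(1+\varepsilon)\beta k^4\Phi^2}{\varepsilon^2}=\frac{1+\varepsilon}{1-\varepsilon}\,c+\varepsilon(1+\varepsilon)\le\frac{(1+\varepsilon)^2}{1-\varepsilon}\,c.$$
The last step uses $c\ge1$. Hence $c\ge(1-3\varepsilon)c_{\rm rand}(P)$. ∎

## 5 The trade-off for metrical task systems

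### 5.1 The upper bound

The advice will locate the optimum within a ball of radius $\rho$. Inside that ball we track it at $h$ scales and ignore all smaller ones. Write $B(x,r)$ for the closed ball of radius $r$ around $x$.

**Lemma 7.** *Fix a point $z_0$, a radius $\rho>0$ and an integer $h\ge0$. There is a randomized algorithm without advice with the following property. Suppose that a sequence of $n$ tasks has a solution $y_1,\dots,y_n$ in $B(z_0,\rho)$ of cost $Q$. Then the algorithm stays in $B(z_0,3\rho)$ and has expected cost at most*
$$O\big((1+h\log N)(Q+\rho)\big)+6\cdot2^{-h}\rho n.$$
*Neither cost includes the initial move.*

*Proof.* Put $r_j=2^{-j}\rho$. For $1\le j\le h$, scan the points in order of decreasing $|B(x,r_j)|$. Add a point to $Z_j$ if it is farther than $2r_j$ from all points already added. The balls $B(z,r_j)$ with $z\in Z_j$ are disjoint. Every $x$ has a point $\nu_j(x)\in Z_j$ within distance $2r_j$ such that $|B(\nu_j(x),r_j)|\ge|B(x,r_j)|$.

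A *chain* is a tuple $z=(z_0,z_1,\dots,z_h)$ with $z_j\in Z_j$ for $j\ge1$. It *fits* a point $x$ if
$$d(z_j,x)\le3r_j\quad(0\le j\le h),\qquad|B(z_j,r_j)|\ge|B(x,r_{j+1})|\quad(1\le j\le h).$$
Let $\mathcal C$ be the set of chains that fit some point.

We claim that $|\mathcal C|\le N^5$. Give $z\in\mathcal C$ the weight
$$\prod_{j=1}^h\frac{|B(z_j,r_j)|}{|B(z_{j-1},10r_j)|}.$$
Since $d(z_j,z_{j-1})\le9r_j$, the ball in each numerator lies inside the ball in the denominator. By disjointness, the weights sum to at most $1$. If $z$ fits $x$, then $B(z_{j-1},10r_j)\subseteq B(x,r_{j-4})$. The weight of $z$ is then at least $\prod_j|B(x,r_{j+1})|/|B(x,r_{j-4})|$. This product telescopes to at least $N^{-5}$, which proves the claim.

Make $\mathcal C$ an ultrametric by putting two chains at distance $r_j$ if they first differ at index $j$. Replace each task $t$ by
$$\hat t(z)=\min\{t(x):z\text{ fits }x\}.$$
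By Fact A and Theorem 1(a), some algorithm on $\mathcal C$ has ratio $O(\log N)$ and additive constant $O(\rho\log N)$. We simulate it. When it serves $\hat t$ at $z$, we serve $t$ at a point attaining $\hat t(z)$.

Points fitted by chains at distance $r_j$ are within $12r_j$ of each other, and points fitted by the same chain are within $6r_h$. Our cost is thus at most $12$ times the simulated cost, plus $6r_hn$. If $h=0$, there is only one chain and the simulated cost is at most $Q$.

For $h\ge1$ it remains to bound the optimum on $\mathcal C$. For each $j$, keep a point $a_j$, initially $y_1$. Reset it to $y_t$ whenever $d(a_j,y_t)>r_{j+1}$. The chain with $z_j=\nu_j(a_j)$ fits $y_t$, because $B(y_t,r_{j+1})\subseteq B(a_j,r_j)$. A reset of $a_j$ costs at most $r_j$ and follows a movement of more than $r_j/2$ by the solution $y$. So the optimum on $\mathcal C$ is at most $2hQ+\rho$. ∎

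**Proof of the upper bound in Theorem 4.** For $\beta<1/N$, use Fact A and Theorem 1(b). Now let $\beta\ge1/N$, and put $L=\lceil K(\log N)/\beta\rceil$ for a large absolute constant $K$.

Let $y_1,\dots,y_n$ be an optimal solution and let $W=\sum_{t\ge2}d(y_{t-1},y_t)$. If $W=0$, the advice names $y_1$. Otherwise let $\rho$ be the power of two in $[WL/n,\,2WL/n)$. It can be encoded in $O(\log n)$ bits, and $\rho\le2L\Delta$.

Split time into blocks. The center of a block is the position of the optimum at its first request. A new block starts when $y_t$ is farther than $\rho$ from the current center. The number $m$ of blocks satisfies $m\le1+W/\rho\le1+n/L$.

The advice gives the center and length of each block. By concavity of the logarithm, this takes $(n/L)\cdot O(\log N+\log L)+O(\log n)$ bits. Since $\beta\ge1/N$, the rate is at most $\beta$ when $K$ is large enough.

Apply Lemma 7 to each block, with $h=\max\{0,\lceil\log(1/\beta)\rceil\}$. The initial moves of the blocks cost at most $\Delta+W+6m\rho$ in total. Moreover,
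$$m\rho\le W+\rho,\qquad2^{-h}\rho n\le2\min\{1,\beta\}LW,\qquad W\le\mathrm{OPT}.$$
The competitive ratio is therefore
$$O\big(1+h\log N+\min\{1,\beta\}L\big)=O\big(1+\log N\cdot\log(1+1/\beta)\big).$$
For each fixed advice string this is a randomized algorithm without advice. Lemma 3 makes it deterministic with $O(\log n)$ further bits. ∎

### 5.2 A hard distribution with few requests

**Lemma 8.** *There is an absolute constant $K_0$ with the following property. For all integers $a,h\ge1$, there is a metric space with at most $2^{K_0ah}$ points and nonzero distances in $[1,3^h]$ on which the task system of all set requests has*
$$c_\beta\ge ah^2/208\qquad\text{whenever }\beta\le6^{-h}/192.$$

**The space.** Let
$$p_0=\inf_{j\ge1}\ \Pr\big[\operatorname{Bin}\big(2(j^2+4j-2),\tfrac12\big)\le(j-1)^2\big].$$
Each probability is positive. The cutoff is $6j-3$ below the mean, and the standard deviation is asymptotic to $j/\sqrt2$. So $p_0>0$ by the central limit theorem. Put $m=\lceil8p_0^{-a}\rceil$.

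A *gadget* of level $0$ is an edge of length $1$. A gadget of level $j$ has two terminals joined by $m$ internally disjoint *branches*. Each branch consists of three gadgets of level $j-1$ in series, called its first, middle and last *part*.

The states are the midpoints of the edges of a gadget $G$ of level $h$, with the shortest path metric. There are $(3m)^h\le2^{K_0ah}$ of them. Each lies on a path of length $3^h$ between the terminals of $G$, so the nonzero distances lie in $[1,3^h]$. Put $q_j=3^{j-1}$. We will use the following property.

> (∗) A state in the middle part of a branch of a level-$j$ gadget is at distance at least $q_j$ from every state outside that branch.

**The input.** Put $M_j=2aj^23^j$ and $S_j=2a(j^2+4j-2)$, so that
$$M_j=2M_{j-1}+S_jq_j.\tag{1}$$
Give every branch of every level-$j$ gadget $S_j$ signs. All signs are independent and uniform in $\{-1,1\}$.

There are $T=2^hM_h$ steps. In each step $G$ receives a *load* of $2^{-h}$, which is passed down recursively. Consider a gadget of level $j\ge1$ that has received total load $u$ before the step. In each of its branches, one part is *current*:

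- If $u<M_{j-1}$, the first part is current.
- If $M_{j-1}+(i-1)q_j\le u<M_{j-1}+iq_j$ with $1\le i\le S_j$, the middle part is current. We then also call the $i$th sign of the branch current.
- Otherwise the last part is current.

If the gadget receives load $z$ in this step, it passes $z$ to the current part of every branch. For a middle part, the amount is instead $(1+\xi)z$, where $\xi$ is the current sign of that branch. All other parts receive nothing.

A state is *open* if it lies in a current part at every level. Each step issues two tasks, both infinite on states that are not open. The first task is zero on open states. The second charges each open state the load that its edge receives in this step.

The nonzero loads of a given gadget all equal $2^{i-h}$, where $i\le h$ counts the middle parts containing it, itself included. So loads are at most $1$, and the integer thresholds above are met exactly.

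**Lemma 9.** *With probability at least $1/2$, the input has a solution with no task cost and with movement cost at most $2\cdot3^h$.*

*Proof.* Call every edge *good*. Call a branch of a level-$j$ gadget good if its three parts are good and at most $a(j-1)^2$ of its signs are positive. Call the gadget good if it has a good branch.

Split the signs of a branch into $a$ equal groups. This shows that the condition on the signs has probability at least $p_0^a$. Suppose that gadgets of level $j-1$ are good with probability at least $1/2$. Then the branches are independently good with probability at least $p_0^a/8\ge1/m$. So the gadget is good with probability at least $1-1/e>1/2$.

If $G$ is good, choose a good branch in it, and recursively in each chosen part. The chosen edges form a path of length $3^h$. Exactly one of them is open at each step, and this edge moves monotonically along the path. Following it costs at most $2\cdot3^h$, including the initial move.

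We claim that a chosen gadget of level $j$ receives total load at most $M_j$. This holds for $G$. If it holds for a gadget, then its chosen first part receives at most $M_{j-1}$, and so does the last part by (1). The middle part receives at most $2q_j\cdot a(j-1)^2=M_{j-1}$. This proves the claim. As $M_0=0$, the chosen edges receive no load. ∎

The next lemma says that an online algorithm gains from the signs only in proportion to its movement.

**Lemma 10.** *Consider a randomized algorithm without advice. Let $\theta\le T$ be a stopping time with respect to its coins and the tasks, counted in steps. Let $C$ be its cost in steps $1,\dots,\theta$. Then*
$$2^{-h}\,\mathbb E[\theta]\le3\,\mathbb E[C]+3^h.$$

*Proof.* Fix the coins. Let $y_t$ and $x_t$ be the states in which the algorithm serves the first and second task of step $t$.

Consider a sign $\xi$ of a branch of a level-$j$ gadget $H$, and put $q_\xi=q_j$. Let $A_\xi\in[0,q_\xi]$ be the load received by $H$ in those steps $t\le\theta$ in which $\xi$ is current and $x_t$ lies in the branch. Telescoping the loads along the nested gadgets that contain $x_t$ shows that the total task cost is
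$$2^{-h}\theta+\sum_\xi\xi A_\xi.\tag{2}$$

Let $t_0$ be the first step in which $\xi$ is current and $H$ receives positive load, with $t_0=\infty$ if there is none. Let $E_\xi$ be the event that $t_0\le\theta$ and $y_{t_0}$ lies in the branch. Flipping $\xi$ changes neither $t_0$ nor any task up to and including the first task of step $t_0$. It therefore preserves $E_\xi$, and
$$\mathbb E\big[\xi\,q_\xi\mathbf 1_{E_\xi}\big]=0.\tag{3}$$

We next bound $\sum_\xi|A_\xi-q_\xi\mathbf 1_{E_\xi}|$. Each term is at most $q_\xi$, and it vanishes if $t_0>\theta$. Otherwise let $t_1$ be the last step up to $\theta$ in which $\xi$ is current, and consider the positions $y_{t_0},x_{t_0},\dots,y_{t_1},x_{t_1}$. The term vanishes if all of them are outside the branch. It also vanishes if all are inside and $t_1<\theta$, since then $A_\xi=q_\xi$. Two cases remain.

- *All positions are inside and $t_1=\theta$.* Then $\xi$ is the current sign of a branch containing $x_\theta$. There is at most one such sign per level, so these terms total at most $\sum_jq_j\le3^h$.
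- *Some move in the list enters or leaves the branch.* Its endpoint in the branch is open while $\xi$ is current, so it lies in the middle part. By (∗), the move has length $\ell\ge q_\xi$. Charge the term to this move. Each endpoint of a move accounts for at most one sign per level. The move is thus charged at most $2\sum_{j:\,q_j\le\ell}q_j\le3\ell$.

The sum is therefore at most $3^h$ plus three times the movement cost. Taking expectations in (2) and using (3) proves the lemma. ∎

**Proof of Lemma 8.** Let $c>c_\beta$. Take the algorithm $\mathrm R$ for set requests given by Lemma 4 with $\varepsilon=1$. Use it on our input by handing it the zero set of each task. If a zero set is ever empty, continue with arbitrary valid answers.

On the event of Lemma 9, no zero set is empty, and the set requests have optimum at most $2\cdot3^h$. There are $2T=2^{h+1}M_h$ requests. On every such input, the expected cost is therefore at most
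$$Y=(6c+1)3^h+4\beta6^hM_h.$$

Let $\theta$ be the first step after which the cost exceeds $2Y$, or $T$ if there is none. Lemma 9 and Markov's inequality give $\Pr[\theta=T]\ge1/4$. One step costs at most $3^{h+1}$, so $C\le2Y+3^{h+1}$. Lemma 10 now gives
$$\frac{M_h}4\le6Y+10\cdot3^h\le52c\cdot3^h+\frac{M_h}8,$$
where we used $c\ge1$ and $\beta6^h\le1/192$. Since $M_h=2ah^23^h$, we get $c\ge ah^2/208$. ∎

### 5.3 Proof of the lower bound in Theorem 4

A space with fewer than $N$ points can be padded with points that no request allows. Put
$$h=\Big\lfloor\min\Big\{\log_6\frac1{192\beta},\ \frac{\log N}{K_0}\Big\}\Big\rfloor.$$
If $h\ge1$, apply Lemma 8 with $a=\lfloor(\log N)/(K_0h)\rfloor$. This gives the ratio $\Omega(h\log N)$, and $h=\Omega(\log(1+\min\{N,1/\beta\}))$.

If $h<1$, then $N<2^{K_0}$ or $\beta>1/1152$. In the first case the claim is trivial. In the second we need the bound $\Omega((\log N)/(1+\beta))$, which is essentially that of [11]. We include a proof in our model.

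Let $q=2^{\lceil4\beta\rceil+6}$ and $\ell=\lfloor\log N/\log q\rfloor$. We may assume $\ell\ge1$. Take the uniform metric on words of length $\ell$ over $q$ letters. In each round, draw a random word and issue $\ell$ set requests. The $i$th request allows the words that agree with the drawn word in the first $i$ letters. Over complete rounds, $\mathrm{OPT}\le n/\ell$.

An algorithm without advice can stay in place at a request with conditional probability at most $1/q$. So it moves at most $n/2$ times with probability at most $2^nq^{-n/2}\le2^{-(2\beta+2)n}$. For large $n$, an algorithm of rate $\beta$ reads more than $(2\beta+1)n$ bits with probability at most $1/2$. A union bound over the tapes of that length shows that its expected cost is at least $(1/2-2^{-n})n/2$. Hence $c_\beta\ge\ell/4$. ∎

## 6 The $k$-server problem on worst-case metrics

### 6.1 Proof of Theorem 5(a)

Let $X$ be the space of Lemma 8 with $a=1$, and suppose that $|X|\le k+1$. Put $D=3^h$. Add $k+1-|X|$ points, each at distance $kD$ from all other points. Consider a $c$-competitive $k$-server algorithm $\mathrm{ALG}$ of rate $\beta$ on this space, with the servers starting at distinct points. We may assume that it moves only when the uncovered point, its *hole*, is requested.

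We use it to serve set requests on $X$, with the hole starting at the initial state. Translate a set $S$ into $D$ passes through $X\setminus S$. After every $k$th set, request each added point once. This uses at most $|X|D+1$ server requests per set on average. It does not increase the optimum, since the hole can follow any solution for the sets.

After the passes for $S$, we move to the hole if it lies in $S$. Otherwise we record a failure and move to any point of $S$. If there are $F$ failures, our cost is at most $\mathrm{ALG}+2DF$. A failure arises in one of two ways.

- The hole stayed in $X\setminus S$ throughout the passes. Then $\mathrm{ALG}$ paid at least $D$ during them.
- The hole is at an added point. It stays there until the added points are next requested, when $\mathrm{ALG}$ pays at least $kD$. At most $k$ failures share this payment.

Hence $DF\le\mathrm{ALG}+kD$. We obtain a $3c$-competitive algorithm for set requests, of rate $(|X|D+1)\beta\le2^{O(h)}\beta$.

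If $\min\{k,1/\beta\}$ is below a suitable constant, there is nothing to prove. Otherwise choose $h=\Theta(\log\min\{k,1/\beta\})$ such that $|X|\le k+1$ and this rate is at most $6^{-h}/192$. Lemma 8 gives $3c\ge h^2/208$. ∎

### 6.2 Proof of Theorem 5(b)

Let $x_1,\dots,x_k$ be the initial positions and $x_{k+1},\dots,x_{k+n}$ the requests. A solution is an injective map $\pi$ with $\pi(j)<j$, where request $j$ is served by the server standing at $x_{\pi(j)}$. Fix an optimal $\pi$. Telescoping along the route of each server gives $\sum_j(j-\pi(j))\le k(n+k)$.

Let $\ell_j=\lfloor\log(j-\pi(j))\rfloor$, and let $b_j$ be the least multiple of $2^{\ell_j}$ that is at least $\pi(j)$. Then $\pi(j)\le b_j<j$. Put $J_b=\{j:b_j=b\}$ and $I_b=\pi(J_b)$. All points indexed by $I_b$ are revealed before any point indexed by $J_b$.

The advice describes these sets. It marks the indices in the image of $\pi$, and it records $\ell_j$ at both $\pi(j)$ and $j$. The value $b_j$ is determined by $\pi(j)$ and $\ell_j$. It is also determined by $j$, $\ell_j$ and one more bit. By concavity, the $O(n+k+\sum_j\log(\ell_j+2))$ bits used amount to a rate of $O(\log\log(4k))$.

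For $j\in J_b$, let $f(j)$ be the index in $I_b$ whose point is nearest to $x_j$, with ties broken by index. The advice also gives each multiplicity $|f^{-1}(i)|$ in unary. This takes $2n$ bits.

Once $x_b$ is revealed, the algorithm knows the points of $I_b$ and the multiset $f(J_b)$. It computes a minimum-cost perfect matching between them. The cost of this matching is at most
$$\sum_{j\in J_b}d(x_{f(j)},x_{\pi(j)})\le2\sum_{j\in J_b}d(x_j,x_{\pi(j)}).$$

When request $j\in J_b$ arrives, the algorithm computes $f(j)$ and picks an unused copy of it. It sends the server at the index matched to that copy. No index is used twice, so the solution is valid. Its cost is at most $\sum_jd(x_j,x_{f(j)})\le\mathrm{OPT}$ plus the cost of the matchings, which is at most $3\cdot\mathrm{OPT}$ in total. ∎
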